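# Elliptic operators on Lie manifolds and the K-homology of classifying spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savin proved that elliptic operators on a manifold with conical points or edges are classified, up to stable homotopy, by the K-homology of the singular space. Later work extended this to particular calculi on stratified spaces and manifolds with corners. We solve the classification problem for every Lie manifold $M$ integrated by a Hausdorff amenable groupoid $G$, with no assumption on orbits or isotropy. The answer is the K-homology of $M\cup_{\partial M}BG_\partial$, where $BG_\partial$ is the classifying space of the boundary groupoid. This determines exactly when Savin's map is an isomorphism. We also construct a Lie manifold whose elliptic group is not the K-homology group of any compact metrizable space.

## 1. Introduction

### 1.1. Setting

An *integrated Lie manifold* is a pair $(M,G)$ as follows.

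- $M$ is a compact connected manifold with corners, of dimension $m$, with interior $M_0$.
- $G\rightrightarrows M$ is a second countable, Hausdorff, amenable Lie groupoid with $G|_{M_0}=M_0\times M_0$.

As in [BL], boundary hypersurfaces are embedded, and the range and source maps $r,s$ are locally projections $U\times\mathbb R^m\to U$. Hence $\partial M$ is invariant. Put $G_\partial=G|_{\partial M}$, and let $A$ be the Lie algebroid of $G$. The cone, $b$-, edge, scattering, fibred cusp and fibred corner groupoids are examples.

Let $\Psi$ be the $C^*$-closure of the algebra of order zero pseudodifferential operators on $G$. It acts faithfully on $L^2(M_0)$ and contains the compact operators $\mathcal K$ [LMN]. An operator between vector bundles on $M$ is *fully elliptic* if it is invertible modulo $\mathcal K$. Set
$$\operatorname{Ell}_j(M,G)=K_j\big(\operatorname{Cone}(C(M)\to\Psi/\mathcal K)\big),\qquad j\in\mathbb Z/2 .$$
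By [Sa, Theorem 4], $\operatorname{Ell}_0$ is the group of stable homotopy classes of fully elliptic operators.

We write $K_*$ for the homology theory given by the complex K-theory spectrum. For compact metrizable $X$ we write $K^{an}_*(X)=KK_*(C(X),\mathbb C)$. The natural map $K_*\to K_*^{an}$ is an isomorphism on finite complexes.

Call a continuous map $q:M\to X$ to a compact metrizable space *admissible* if it is constant on each orbit in $\partial M$. Then $\Psi$ commutes with $C(X)$ modulo $\mathcal K$. Viewing operators as Fredholm modules gives a homomorphism
$$\chi_q:\operatorname{Ell}_0(M,G)\to K_0^{an}(X).$$

### 1.2. Previous results

Savin [Sa] proved that the Fredholm module map is an isomorphism onto the K-homology of the singular space for conical points, and for a calculus on manifolds with edges. The strongest later results known to me are these.

- Melrose and Rochon [MR] treated families of fibred cusp operators.
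- Nazaikinskii, Savin and Sternin [NSS1] proved the theorem for edge-degenerate operators on stratified manifolds of any depth. Debord and Lescure [DL] proved Poincaré duality for stratified pseudomanifolds. Debord, Lescure and Rochon [DLR] proved duality and classification for the fibred corner calculus.
- For $b$-operators on manifolds with corners, the classifying group is the K-homology of a dual stratified space [NSS2]. A noncommutative algebra replaces that space when faces have nontrivial normal bundles [NSS3].
- For general integrated Lie manifolds, Bohlen and Lescure [BL] identified $\operatorname{Ell}$ with the K-theory of a noncommutative groupoid algebra and reduced the index problem to Dirac operators. They did not compute this group topologically.

Each of the topological classifications above concerns a particular calculus and uses its stratification.

### 1.3. New results

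For a topological groupoid $H$, let $BH$ be the fat realization of its nerve $H^{(\bullet)}$. Its bottom stage is the unit space, so we may define
$$X_G=M\cup_{\partial M}BG_\partial .$$
An admissible map $q$ extends canonically to $\bar q:X_G\to X$.

**Theorem A.** *For every integrated Lie manifold there is a canonical isomorphism*
$$\Phi:\operatorname{Ell}_*(M,G)\xrightarrow{\ \cong\ }K_*(X_G).$$
*For every admissible $q$ we have $\chi_q=\bar q_*\circ\Phi$. In particular, $\chi_q$ is an isomorphism if and only if $\bar q_*:K_0(X_G)\to K_0^{an}(X)$ is one.*

Taking $X$ to be a point shows that $\Phi$ identifies the Fredholm index with the augmentation $K_0(X_G)\to\mathbb Z$.

The next statement extends Savin's obstruction formula to all integrated Lie manifolds. Compare [NSS2, CL, SV] for the $b$-calculus.

**Corollary B.** *Suppose $\partial M\neq\emptyset$.*

1. *A class in $K^0(A^*)\cong K_0(M,\partial M)$ is the principal symbol class of a fully elliptic operator if and only if it is killed by*
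$$K_0(M,\partial M)\to K_1(\partial M)\to K_1(BG_\partial).$$
2. *$K_j(C^*(G_\partial))\cong K_{j+1}(BG_\partial)$ and $K_j(C^*(G))\cong\widetilde K_{j+1}(BG_\partial)$.*

On stratified spaces, the classification turns out not to depend on how the operators degenerate.

**Theorem C.** *Let $M$ have fibred corners, and let $q:M\to X$ be the projection onto the associated stratified space. Suppose that the orbits of $G$ in each open boundary face are the fibres of that face, and that the isotropy groups are contractible. Then $\chi_q$ is an isomorphism.*

The hypotheses are spelled out in Section 6. They hold for the cone, edge, fibred cusp and fibred corner groupoids. In general, however, $X_G$ cannot be replaced by a compact space.

**Theorem D.** *There is an integrated Lie manifold $(M,G)$, where $M$ is a $6$-manifold with smooth boundary and $G$ has connected source fibres, such that $\operatorname{Ell}_0(M,G)$ has infinite rank. This group is not isomorphic to $K_0^{an}(X)$ for any compact metrizable $X$.*

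A comparison of the classification isomorphism with the Baum–Connes map was proposed in the introduction of [NSS1]. The description of the topological side of that map by the twisted K-homology of a classifying space goes back to Baum and Connes; see [Co, Chapter II]. We prove the untwisted comparison needed here directly, using the Dirac element of [DL, DLR, BL]. Non-Hausdorff and non-amenable groupoids are not treated, so our results do not contain those of [NSS3].

## 2. Results used

### 2.1. The noncommutative tangent space

Let $G^{ad}=A\times\{0\}\cup G\times(0,1]$ be the adiabatic groupoid over $M\times[0,1]$. Put
$$G^F=G^{ad}\setminus(G_\partial\times\{1\}),\qquad N=M\times\{0\}\cup\partial M\times[0,1),\qquad T=G^{ad}|_N .$$
The space $N$ is $M$ with an open collar attached, so it is a connected topological $m$-manifold without boundary. The groupoid $T\rightrightarrows N$ is Hausdorff, has smooth $r$-fibres, and has a Haar system. Its algebroid $\mathfrak A$ is the pullback of $A$ to $N$.

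The groupoid $T$ is the disjoint union of two amenable invariant Borel pieces, $A$ and $G_\partial\times(0,1)$. Topological amenability is equivalent to Borel amenability [Re], so $T$ is amenable.

The restriction $e_0:C^*(G^F)\to C^*(T)$ has contractible kernel $C_0((0,1],\mathcal K)$ and nuclear target. It is therefore a KK-equivalence. With $e_1:C^*(G^F)\to\mathcal K$ the evaluation at $t=1$, put
$$D=[e_0]^{-1}\otimes[e_1]\in KK(C^*(T),\mathbb C).$$

**(PD)** [BL, Theorem 2.4, its proof, and §3]. There is an isomorphism $\operatorname{pd}:\operatorname{Ell}_*(M,G)\to K_*(C^*(T))$, given in degree zero as follows. Normalize $P$ to be unitary modulo $\mathcal K$. Choose an operator $\mathcal P$ on $G^{ad}$ that equals $P$ at $t=1$ and has principal symbol independent of $t$. Then
$$F_P=\begin{pmatrix}0&\mathcal P^*\\ \mathcal P&0\end{pmatrix}$$
defines a class in $KK(\mathbb C,C^*(G^F))$, and $\operatorname{pd}[P]=(e_0)_*[F_P]$.

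### 2.2. Equivariant KK-theory

We use Le Gall's equivariant theory $KK^H$ and its descent map $j$ [LG]. Here $H$ is a second countable, locally compact, Hausdorff groupoid with Haar system. Proper $H$-spaces are also assumed second countable, locally compact and Hausdorff. For such a space $Z$, set
$$K^H_*(Z)=\varinjlim_{Q}KK^H_*(C_0(Q),C_0(H^{(0)})),$$
where $Q$ runs over the closed invariant cocompact subsets of $Z$. For the universal proper $H$-space this group is $K_*^{top}(H)$.

**(BC)** [Tu]. If $H$ is amenable, the assembly map $\mu:K_*^{top}(H)\to K_*(C^*(H))$ is an isomorphism.

**(EM)** [EM, §§1, 6, 7]. Suppose that the proper $H$-space $Z$ has charts $U\times\mathbb R^n$ over open sets $U\subset H^{(0)}$, and that the transition maps and the action are fibrewise smooth. Let $T^vZ$ be the vertical tangent bundle. Then product with the fibrewise Dolbeault class gives an isomorphism
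$$K_*(C_0(T^vZ)\rtimes H)\cong K^H_*(Z).$$
It is natural for inclusions of invariant open subsets, because the Dolbeault class restricts to the Dolbeault class.

### 2.3. Classifying spaces

We use the following standard facts; see [Se, tD, ER, Ha].

**(B1)** Fat realization preserves levelwise weak equivalences and levelwise homotopy pushouts.

**(B2)** $BH$ is naturally weakly equivalent to Milnor's join model, recalled in Section 3.

**(B3)** A Morita equivalence of Lie groupoids induces a weak equivalence of classifying spaces.

## 3. Proper actions of $T$ are principal

The first lemma explains why Theorem A needs no hypothesis on isotropy.

**Lemma 3.1.** *The isotropy groups of $G$ are torsion-free. The isotropy groups of $T$ have no nontrivial compact subgroups.*

*Proof.* Let $\gamma\in G_x^x$ satisfy $\gamma^p=1$ with $p\ge2$. Let $C$ be the space of composable tuples $(g_1,\dots,g_p)$ whose product is a unit. Then $C\cong G^{(p-1)}$ is a manifold with corners, and its interior is the part over $M_0$. Cyclic permutation is a smooth action of $\mathbb Z/p$ on $C$. It fixes $c=(\gamma,\dots,\gamma)$.

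Choose a vector field on $C$ that points strictly inward along the boundary, and average it over $\mathbb Z/p$. The average still points strictly inward. By uniqueness of integral curves, its integral curve from $c$ consists of fixed points $(\gamma_t,\dots,\gamma_t)$. For small $t>0$ these are interior points. So $\gamma_t$ is an isotropy arrow of $M_0\times M_0$, and hence a unit. Units are closed because $G$ is Hausdorff. Thus $\gamma$ is a unit.

The isotropy groups of $T$ are vector groups or isotropy groups of $G$. They are Lie groups, and a torsion-free compact Lie group is trivial. ∎

**Lemma 3.2.** *Every point of a proper $T$-space $Z$ has an invariant open neighbourhood admitting an equivariant map to $T$, where $T$ acts on itself by left translation.*

*Proof.* A Euclidean metric on $A$ gives left invariant Riemannian metrics on the $r$-fibres of $G^{ad}$. Since $M\times[0,1]$ is compact, these metrics have uniformly bounded curvature and a uniform positive lower bound on the injectivity radius. By [Kar], there is a small $\rho>0$ with the following property. If $\nu$ is a finite nonzero positive measure on an $r$-fibre whose support has diameter at most $\rho$, then
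$$g\longmapsto\int d(g,g')^2\,d\nu(g')$$
has a unique minimizer, the centre of mass. It lies within $2\rho$ of every point of the support.

Let $\Omega\subset T$ be the exponential image of the open $\rho$-disc bundle of $\mathfrak A$. This is an open neighbourhood of the units. Let $a:Z\to N$ be the anchor, and fix $z_0\in Z$.

There is a neighbourhood $O$ of $z_0$ such that $gO\cap O\ne\emptyset$ implies $g\in\Omega$. Otherwise there would be $z_i\to z_0$ and $g_i\notin\Omega$ with $g_iz_i\to z_0$. By properness, a subsequence of the $g_i$ would converge to an element of the stabilizer of $z_0$ outside $\Omega$. But this stabilizer is compact, hence trivial by Lemma 3.1.

Choose $\varphi\in C_c(O)$ with $\varphi\ge0$ and $\varphi(z_0)>0$. For $z$ in the invariant open set $T\cdot\{\varphi>0\}$, consider the measure
$$\nu_z=\varphi(g^{-1}z)\,d\mathrm{vol}(g)\quad\text{on } r^{-1}(a(z)).$$
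It is nonzero. Any two points $g,g'$ of its support satisfy $g^{-1}g'\in\Omega$, so the support has diameter at most $\rho$. Let $c(z)$ be its centre of mass. Uniqueness gives $c(gz)=gc(z)$.

To see continuity, choose locally a continuous $g(z)\in r^{-1}(a(z))$ with $\varphi(g(z)^{-1}z)>0$. In exponential coordinates at $g(z)$, the point $c(z)$ is the unique minimizer of a jointly continuous function on a fixed compact ball. Hence $c$ is continuous. ∎

A *principal space* is a $T$-space $E$ with an invariant map onto a separable metrizable space $S$, which is locally isomorphic over $S$ to
$$T\times_{s,f}V\to V,\qquad f:V\to N\text{ continuous}.$$
For compact $Y\subset S$, the restriction $E_Y$ is a proper cocompact $T$-space. Define
$$h_*(E)=\varinjlim_{Y}KK^T_*(C_0(E_Y),C_0(N)),\qquad k_*(E)=\varinjlim_Y K_*^{an}(Y),$$
with $Y$ running over the compact subsets of $S$. Equivariant maps between proper cocompact spaces are proper. So $h_*$ and $k_*$ are functors for equivariant maps, and they are invariant under equivariant homotopy.

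Let $J_n$ be Milnor's join. Its points are formal convex combinations $\sum_{i=0}^n t_ig_i$ of arrows of $T$ with a common range. It has the coarsest topology making the $t_i$, and the maps $g_i:\{t_i>0\}\to T$, continuous.

The quotient $B_n=T\backslash J_n$ has coordinates $t_i$ and $g_i^{-1}g_j$, and is separable metrizable. The map $g_i$ trivializes $J_n$ over $V_i=\{t_i>0\}\subset B_n$. Thus $J_n$ is a principal space. Milnor's model of $BT$ is $\bigcup_n B_n$.

**Lemma 3.3.** $K_*^{top}(T)=\varinjlim_n h_*(J_n)$.

*Proof.* Let $Q$ be proper and cocompact. By Lemma 3.2 it has a finite invariant open cover with equivariant maps $c_i$ to $T$. A subordinate invariant partition of unity $(t_i)$ gives an equivariant map $\sum t_ic_i:Q\to J_n$.

Let $\iota_0,\iota_1:J_n\to J_{2n+1}$ be the inclusions as the first and last $n+1$ coordinates. For equivariant maps $\phi,\psi:Q\to J_n$, linear homotopies give $\iota_0\phi\simeq\iota_1\psi\simeq\iota_0\psi$.

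So every proper cocompact space maps to the system $(J_n)$, uniquely up to homotopy. The system of cocompact subsets of the universal proper space has the same property. The two direct limits therefore agree. ∎

## 4. Duality

Let $Q$ be a proper cocompact $T$-space with quotient $Y$. A cut-off function $c$ defines the usual projection $p_Q(z,g)=c(z)c(g^{-1}z)$ in $C_0(Q)\rtimes T$. It also defines a homomorphism
$$m_Q:C(Y)\to C_0(Q)\rtimes T,\qquad f\mapsto fp_Q .$$
For $x\in KK^T_*(C_0(Q),C_0(N))$, put
$$\alpha(x)=[m_Q]\otimes j(x)\in KK_*(C(Y),C^*(T)),\qquad \delta(x)=\alpha(x)\otimes D\in K^{an}_*(Y).$$
By the definition of assembly,
$$\mu(x)=[1]\otimes\alpha(x),\qquad\text{so}\qquad [1]\otimes\delta(x)=\mu(x)\otimes D. \tag{1}$$

Cut-off functions are unique up to homotopy and pull back along equivariant maps. Hence $\delta:h_*\to k_*$ is a natural transformation. Call a principal space *good* if $\delta$ is an isomorphism for it in both degrees. When $E$ is fixed, call an open set $U\subset S$ good if $E_U$ is good.

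Goodness is preserved by equivariant homotopy equivalences and by increasing unions of open sets.

**Lemma 4.1.** *If the open sets $U$, $V$ and $U\cap V$ are good, so is $U\cup V$.*

*Proof.* Assume $S=U\cup V$. Restriction to a closed subset need not be equivariantly semisplit, so we use double mapping cylinders. For compact $Y_0\subset U$ and $Y_1\subset V$, let
$$C=C(Y_0,Y_1)=Y_0\times\{0\}\ \cup\ (Y_0\cap Y_1)\times[0,1]\ \cup\ Y_1\times\{1\}\subset S\times[0,1].$$
Let $E_C$ be the pullback of $E$. The extension
$$0\to C_0(E_{Y_0\cap Y_1}\times(0,1))\to C_0(E_C)\to C_0(E_{Y_0})\oplus C_0(E_{Y_1})\to0$$
has the equivariant completely positive contractive section $(f_0,f_1)\mapsto(1-\tau)f_0+\tau f_1$, where $\tau\in[0,1]$. It therefore gives an exact sequence
$$\cdots\to h_*(E_{Y_0\cap Y_1})\to h_*(E_{Y_0})\oplus h_*(E_{Y_1})\to h_*(E_C)\to h_{*-1}(E_{Y_0\cap Y_1})\to\cdots .$$

There is a corresponding sequence for $k_*$, and $\delta$ is a morphism between the two. Indeed, descent preserves connecting maps of equivariantly semisplit extensions, and a single cut-off function on $E_C$ makes the maps $m$ a morphism of extensions.

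Pass to the limit over $(Y_0,Y_1)$. The first two terms become $h_*(E_{U\cap V})$ and $h_*(E_U)\oplus h_*(E_V)$. To identify the third, choose a partition of unity $\varphi_0+\varphi_1=1$ with supports $F_0\subset U$ and $F_1\subset V$. The pairs satisfying
$$Y_i\supset (Y_0\cup Y_1)\cap F_i\qquad(i=0,1)$$
are cofinal. For such a pair, $y\mapsto(y,\varphi_1(y))$ is a section of $C\to Y_0\cup Y_1$. The fibres are convex, so $E_C\to E_{Y_0\cup Y_1}$ is an equivariant homotopy equivalence. The third term thus has limit $h_*(E)$.

The same holds for $k_*$, and the five lemma finishes the proof. ∎

By induction, a finite union of open sets is good if all intersections of one or more of them are good.

Call an open subset of $N$ a *cell* if it is homeomorphic to $\mathbb R^m$.

**Lemma 4.2.** *For the principal space $s:T\to N$, every cell is good.*

*Proof.* For open $U\subset N$, let $Z_U=s^{-1}(U)$, with anchor $r$. Its vertical tangent bundle is a free proper $T$-space with quotient $\mathfrak A|_U$. So (EM) and Morita equivalence give
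$$h_*(Z_U)\cong K_*(C_0(\mathfrak A|_U)),$$
naturally in $U$.

If $U$ is a cell, then $\mathfrak A|_U\cong\mathbb R^{2m}$. Both $h_*(Z_U)$ and $k_*(Z_U)$ are then $\mathbb Z$ in degree zero and $0$ in degree one. An inclusion of cells induces an isomorphism on $k_*$. It also does so on $h_*$, since an open embedding $\mathbb R^{2m}\to\mathbb R^{2m}$ has local degree $\pm1$.

Two cells that meet contain a common cell, and $N$ is connected. It therefore suffices to find one cell on which $\delta$ is surjective.

Take a coordinate cell $U\subset M_0\times\{0\}$. It is invariant, and $T|_U=U\times\mathbb R^m$ is the tangent bundle of $U$, regarded as a bundle of groups. Let $Y\subset U$ be the closed unit ball. Clifford multiplication by the position vector on the open unit ball defines a $C_0(U)$-linear Bott class $b$ from $C(Y)$ to $C_0(U)$, of degree $m$. Let $d\in KK_m^{\mathbb R^m}(C_0(\mathbb R^m),\mathbb C)$ be the Dirac class. The exterior product of $b$ and $d$, extended by zero from $U$ to $N$, is an element $x\in h_0(Z_U)$.

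Under Fourier transform, the assembly of $d$ is the Bott generator. So $\mu(x)$ is the image in $K_0(C^*(T))$ of a generator of
$$K_0(C^*(T|_U))=K^0(T^*U).$$
The restriction of $G^F$ to $U\times[0,1]$ is the tangent groupoid of $U$. Hence $D$ induces on $K^0(T^*U)$ the Atiyah–Singer analytic index [Co, II.5], which sends a generator to $\pm1$. By (1), $[1]\otimes\delta(x)=\pm1$. Thus $\delta(x)$ generates $k_0(Z_U)$. ∎

Let $Z_p$ be the space of tuples $(g_0,\dots,g_p)$ of arrows of $T$ with a common range. Its quotient is $W_p\cong T^{(p)}$. We have $Z_p=T\times_{s,f}W_p$, where $f:W_p\to N$ is induced by $s(g_0)$.

**Lemma 4.3.** *Every open subset of $W_p$ is good.*

*Proof.* The space $W_p$ is covered by charts $\mathbb R^m\times\mathbb R^{mp}$ in which $f$ is the projection onto a cell. Over an open box $U\times U'$ in such a chart, the principal space is $Z_U\times U'$. It is good by Lemma 4.2 and homotopy invariance.

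Intersections of boxes are boxes or empty. Lemma 4.1 and passage to increasing unions show that every open subset of a chart is good. The open sets contained in some chart are closed under finite intersections. The same two steps now show that every open subset of $W_p$ is good. ∎

**Proposition 4.4.** *For each invariant open $O\subset N$, we have an isomorphism*
$$\delta\circ\mu^{-1}:K_*(C^*(T|_O))\xrightarrow{\ \cong\ }K_*(B(T|_O)).$$
*In degree zero it identifies pairing with $D$ with the augmentation.*

*Proof.* First let $O=N$. For nonempty $I\subset\{0,\dots,n\}$, put $V_I=\bigcap_{i\in I}V_i$. The map
$$J_n|_{V_I}\to Z_{|I|-1},\qquad \textstyle\sum t_ig_i\mapsto(g_i)_{i\in I},$$
is an equivariant homotopy equivalence: move $(t_i)$ linearly to the barycentre of the face $I$. By Lemmas 4.3 and 4.1, $J_n$ is good.

The same Mayer–Vietoris inductions, starting from boxes, show that the natural map $K_*(B_n)\to k_*(J_n)$ is an isomorphism. Lemma 3.3 and (B2) then give
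$$\delta:K_*^{top}(T)\xrightarrow{\ \cong\ }\varinjlim_nK_*(B_n)=K_*(BT).$$
Now apply (BC).

For general $O$, use the parts of $J_n$ and $Z_p$ anchored in $O$. Lemma 4.3 applies to these open parts. If $Q$ is anchored in $O$, restriction and extension by zero identify $KK^T(C_0(Q),C_0(N))$ with $KK^{T|_O}(C_0(Q),C_0(O))$, compatibly with descent. The proof is otherwise unchanged. The last assertion is (1). ∎

## 5. Proofs of Theorem A and Corollary B

An admissible $q$, composed with the projection $N\to M$, is a $T$-invariant map $N\to X$. It therefore induces a map $\bar q:BT\to X$.

**Lemma 5.1.** *The spaces $BT$ and $X_G$ are canonically weakly equivalent, compatibly with the maps $\bar q$.*

*Proof.* Let $N'=M\times\{0\}\cup\partial M\times[0,\frac12]$. Let $H\subset T$ be the subgroupoid consisting of the units over $N'$ and the arrows in $G_\partial\times\{\frac12\}$.

Write $T^{(p)}=A^{\oplus p}\cup R_p$, where $R_p$ is the part over $\partial M\times[0,1)$. The space $R_p$ is a topological manifold with boundary. Its boundary is $A^{\oplus p}|_{\partial M}=A^{\oplus p}\cap R_p$, and its interior is $G_\partial^{(p)}\times(0,1)$. Similarly, $H^{(p)}=M\cup_{\partial M}R_p'$, where $R'_p$ is the mapping cylinder of the unit map $\partial M\to G_\partial^{(p)}$.

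The three inclusions
$$M\to A^{\oplus p},\qquad \partial M\to A^{\oplus p}|_{\partial M},\qquad R_p'\to R_p$$
are homotopy equivalences. For the last one, note that $G_\partial^{(p)}\times\{\frac12\}$ includes into both spaces as a homotopy equivalence. The boundaries of $M$ and $A^{\oplus p}$ have collars, so both unions are homotopy pushouts. Hence $H^{(p)}\to T^{(p)}$ is a weak equivalence. By (B1), so is $BH\to BT$.

By (B1) again, $BH$ is the homotopy pushout of $N'\leftarrow\partial M\to BG_\partial$. Collapsing the collar of $N'$ identifies this with $X_G$. All these comparisons commute with the maps to $X$. ∎

**Proof of Theorem A.** Put
$$\Phi=\delta\circ\mu^{-1}\circ\operatorname{pd}.$$
This is an isomorphism by (PD), Proposition 4.4 and Lemma 5.1.

Let $q$ be admissible. Then $C(X)$ acts by central multipliers on $C^*(T)$, and hence on every Hilbert $C^*(T)$-module. Equipping cycles with this action defines a map
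$$\kappa:KK(\mathbb C,C^*(T))\to KK(C(X),C^*(T)).$$

Let $x\in KK^T(C_0(Q),C_0(N))$, with $Q$ proper and cocompact, and let $\bar q:T\backslash Q\to X$ be the induced map. A cycle for $x$ is $C_0(N)$-linear. So on its descent, compressed by $p_Q$, the left action of $f\circ\bar q$ equals the central action of $f\in C(X)$. This says that $\bar q_*\alpha(x)=\kappa(\mu(x))$. Consequently
$$\bar q_*\Phi[P]=\kappa(\operatorname{pd}[P])\otimes D. \tag{2}$$

Now let $C(X)$ act on the Hilbert $C^*(G^F)$-module of $F_P$, with $f$ acting by multiplication by $f\circ q$. The commutator $[F_P,f\circ q]$ has zero principal symbol. It vanishes on $G_\partial\times\{1\}$ because $q$ is constant on boundary orbits. It is therefore a compact operator on this module.

We obtain a class $\xi\in KK(C(X),C^*(G^F))$ with
$$(e_0)_*\xi=\kappa(\operatorname{pd}[P]),\qquad (e_1)_*\xi=\chi_q[P].$$
By the definition of $D$, the right side of (2) equals $\chi_q[P]$. ∎

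**Proof of Corollary B.** (1) Kasparov's duality isomorphism $K^0(A^*)\cong K_0(M,\partial M)$ sends the symbol of $P$ to the Fredholm module of $P$ over $C_0(M_0)$ [Kas]. Apply Theorem A to $q:M\to M/\partial M$. It shows that $\Phi$ identifies the principal symbol map with
$$K_0(X_G)\to K_0(X_G,BG_\partial)=K_0(M,\partial M).$$
The image of this map is the kernel of the connecting map to $K_1(BG_\partial)$. By naturality, that connecting map is the composite in the statement.

(2) Proposition 4.4 with $O=\partial M\times(0,1)$ gives the first isomorphism. The preimage of $C^*(T|_O)$ under $e_0$ is
$$\{f\in C_0((0,1],C^*(G)):f(1)\in\mathcal K\},$$
the mapping cone of $\mathcal K\subset C^*(G)$. So pairing with $D$ is, up to sign, the index map $K_1(C^*(G_\partial))\to\mathbb Z$ of the extension
$$0\to\mathcal K\to C^*(G)\to C^*(G_\partial)\to0 .$$
By Proposition 4.4 this pairing is the augmentation of $K_0(BG_\partial)$, which is surjective. The six-term sequence gives the second isomorphism. ∎

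## 6. Stratified spaces

Let $M$ have fibred corners [DLR, §1], with boundary hypersurfaces $H_1,\dots,H_l$ and fibrations $\pi_i:H_i\to S_i$. Number them compatibly with the partial order. Put $F_I=\bigcap_{i\in I}H_i$, with $F_\emptyset=M$, and let $F_I^\circ$ be the interior of this face. We use only two properties.

**(F1)** If $I\neq\emptyset$ and $k=\max I$, then $S_I=\pi_k(F_I)$ is a compact manifold with corners, and $\pi_k:F_I^\circ\to S_I^\circ$ is a surjective submersion.

**(F2)** If $i<j$, a fibre of $\pi_j$ that meets $H_i$ lies in a single fibre of $\pi_i$.

The stratified space $X$ is obtained by collapsing every fibre of every $\pi_i$. The hypothesis on orbits in Theorem C is that each fibre of each submersion in (F1) is an orbit. In particular, $q$ is admissible.

**Proof of Theorem C.** For invariant $C\subset M$, write $B[C]=B(G|_C)$.

*Step 1. For $I\ne\emptyset$, the map $B[F_I]\to S_I$ is a weak equivalence.*

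The map is defined by (F2). Each space in the nerve of $G|_{F_I}$ is a manifold with corners, and its interior is the corresponding space for $G|_{F_I^\circ}$. So by (B1) we may replace $F_I$ and $S_I$ by their interiors.

Let $R=F_I^\circ\times_{S_I^\circ}F_I^\circ$. The morphism $(r,s):G|_{F_I^\circ}\to R$ is a surjective submersion on each space of the nerve. Its fibres are diffeomorphic to products of isotropy groups. A surjective submersion with contractible fibres is a Serre fibration [Me], and hence a weak equivalence. Finally, $R$ is Morita equivalent to the space $S_I^\circ$. Step 1 follows from (B1) and (B3).

*Step 2. Gluing the faces.*

For $I\subset\{1,\dots,k-1\}$, put
$$C_{I,k}=F_I\cap(H_k\cup\dots\cup H_l).$$
Let $Y_{I,k}$ be its quotient by the relation of lying in a common fibre of some $\pi_j$ with $j\ge k$. By (F2) this is a closed equivalence relation, so $Y_{I,k}$ is compact metrizable. We claim that
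$$K_*(B[C_{I,k}])\to K^{an}_*(Y_{I,k}) \tag{3}$$
is an isomorphism. We use descending induction on $k$. For $k=l+1$ both spaces are empty.

Put $I'=I\cup\{k\}$. Then
$$C_{I,k}=F_{I'}\cup C_{I,k+1},\qquad F_{I'}\cap C_{I,k+1}=C_{I',k+1}.$$
Consider the commutative square
$$\begin{array}{ccc}
K_*(B[C_{I,k+1}],B[C_{I',k+1}])&\longrightarrow&K_*(B[C_{I,k}],B[F_{I'}])\\
\downarrow&&\downarrow\\
K_*^{an}(Y_{I,k+1},Y_{I',k+1})&\longrightarrow&K_*^{an}(Y_{I,k},S_{I'}).
\end{array}$$

The spaces in the nerves involved are locally products of a Euclidean space with a union of faces of an orthant. They are thus absolute neighbourhood retracts, and the closed inclusions between them are cofibrations. By (B1), the top arrow is an isomorphism.

By (F2), the bottom arrow is induced by a relative homeomorphism of compact pairs. It is an isomorphism because $K_*^{an}(Y,Y')=KK_*(C_0(Y\setminus Y'),\mathbb C)$.

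The left arrow is an isomorphism by induction. Hence so is the right arrow. Step 1 and the five lemma prove the claim (3).

*Step 3. Conclusion.*

Taking $I=\emptyset$ and $k=1$ gives $K_*(BG_\partial)\cong K_*^{an}(q(\partial M))$. The relative groups of $(X_G,BG_\partial)$ and of $(X,q(\partial M))$ are both $K_*(M,\partial M)$. By the five lemma, $\bar q_*:K_*(X_G)\to K^{an}_*(X)$ is an isomorphism. Theorem A now applies. ∎

## 7. A Lie manifold with no compact classifying space

### 7.1. Foliated edges

Let $M$ have smooth boundary $W$, and let $\mathcal F$ be a foliation of $W$ without holonomy. Its holonomy groupoid $H$ immerses injectively in $W\times W$. The deformation to the normal cone $\operatorname{DNC}(W\times W,H)$ is therefore a Hausdorff Lie groupoid; see [DS] and [CK, §2.2].

Take its semidirect product with the scaling action of $\mathbb R_{>0}$, and restrict to a collar $W\times[0,1)$. Over $W\times(0,1)$ the result is the pair groupoid. Gluing it to $M_0\times M_0$ gives a Lie groupoid $G_{\mathcal F}\rightrightarrows M$.

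This groupoid is Hausdorff. Indeed, two distinct arrows are either separated by the map to $M\times M$ or both lie in the open Hausdorff collar piece. The sections of its algebroid are the vector fields on $M$ that are tangent to $\mathcal F$ along $W$. When $\mathcal F$ is a fibration, $G_{\mathcal F}$ is the edge groupoid.

A boundary arrow is a triple $(h,\xi,t)$, where $h\in H$, the vector $\xi$ lies in $(TW/T\mathcal F)_{r(h)}$, and $t>0$. The product is
$$(h,\xi,t)(h',\xi',t')=(hh',\ \xi+t\,h_*\xi',\ tt'). \tag{4}$$
In particular, all source fibres are connected.

### 7.2. Proof of Theorem D

**Lemma 7.1.** *If $X$ is compact metrizable and $K_0^{an}(X)$ is countable, then this group is finitely generated.*

*Proof.* Write $X$ as the inverse limit of a sequence of finite complexes $X_n$. There is an exact sequence [HR, §7.3]
$$0\to{\varprojlim}^1K_1(X_n)\to K_0^{an}(X)\to\varprojlim K_0(X_n)\to0 .$$
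For a tower of countable abelian groups, $\varprojlim^1$ is zero or uncountable [Gr]. So the left term vanishes.

The right term is a countable, completely metrizable group. By Baire's theorem it is discrete. It therefore embeds in some $K_0(X_n)$, and so is finitely generated. ∎

*A free action.* Let $\Lambda\subset PSL_2(\mathbb R)$ be a torsion-free cocompact lattice, and put $V=PSL_2(\mathbb R)/\Lambda$. The nontrivial elements of $\Lambda$ are hyperbolic, with countably many translation lengths. Choose a transcendental $\lambda>1$ such that no positive integer multiple of $\log\lambda$ is one of these lengths.

Let $\Gamma$ be generated by $z\mapsto z+1$ and $z\mapsto\lambda z$. Then
$$\Gamma=\mathbb Z[\lambda^{\pm1}]\rtimes\mathbb Z\cong\mathbb Z\wr\mathbb Z,$$
and $\Gamma$ lies in the contractible affine group $\mathrm{Aff}^+\subset PSL_2(\mathbb R)$. Give $\Gamma$ the discrete topology. A nontrivial element $z\mapsto\lambda^kz+b$ is parabolic if $k=0$, and has translation length $|k|\log\lambda$ otherwise. It is never conjugate into $\Lambda$. Hence $\Gamma$ acts freely on $V$.

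*The Lie manifold.* Let $\Sigma$ be a closed oriented surface of genus two. Its fundamental group surjects onto the free group of rank two, and hence onto $\Gamma$. Let $\widetilde\Sigma$ be the associated connected $\Gamma$-cover. Put
$$W=(\widetilde\Sigma\times V)/\Gamma,$$
with the suspension foliation $\mathcal F$. It has no holonomy, because the action on $V$ is free.

The bundle $W\to\Sigma$ has structure group $\mathrm{Aff}^+$, so it is smoothly trivial. Thus $W\cong\Sigma\times V$ is the boundary of the $6$-manifold
$$M=(\text{genus two handlebody})\times V .$$
Set $G=G_{\mathcal F}$.

*The boundary groupoid.* The fibre $V$ is a complete transversal, so $G_\partial$ is Morita equivalent to $G_\partial|_V$. The infinitesimal action identifies $TV$ with $V\times\mathfrak{sl}_2(\mathbb R)$, where $\Gamma$ acts on the second factor by the adjoint representation. By (4), $G_\partial|_V$ is the transformation groupoid of
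$$L=\mathfrak{sl}_2(\mathbb R)\rtimes(\Gamma\times\mathbb R_{>0}),$$
acting on $V$ through $\Gamma$. Here $\mathfrak{sl}_2(\mathbb R)$ is regarded as a vector group.

The group $L$ is solvable, so $G_\partial$ is amenable. As in §2.1, $G$ is then amenable. Thus $(M,G)$ is an integrated Lie manifold.

By (B3), $BG_\partial$ is weakly equivalent to $EL\times_LV$. The action factors through $\mathrm{Aff}^+$, so this bundle over $BL$ is trivial. The kernel of $L\to\Gamma$ is contractible. Therefore
$$BG_\partial\simeq V\times B\Gamma .$$

*The rank.* Write $\Gamma=\Gamma_0\rtimes\mathbb Z$, with $\Gamma_0=\bigoplus_{i\in\mathbb Z}\mathbb Ze_i$ and $\mathbb Z$ acting by the shift. By the Wang sequence, the shift coinvariants of $H_2(\Gamma_0)=\bigwedge^2\Gamma_0$ inject into $H_2(\Gamma)$. These coinvariants are free abelian on the classes $e_0\wedge e_n$ with $n\geq1$.

So $H_2(BG_\partial;\mathbb Q)$ is infinite dimensional. By the Chern character, $K_0(BG_\partial)$ has infinite rank. The groups $K_*(X_G,BG_\partial)=K_*(M,\partial M)$ are finitely generated. Hence $\operatorname{Ell}_0(M,G)\cong K_0(X_G)$ has infinite rank.

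Finally, $\operatorname{Ell}_0(M,G)$ is countable, being a K-group of a separable $C^*$-algebra. By Lemma 7.1 it is not isomorphic to $K_0^{an}(X)$ for any compact metrizable $X$. ∎

## References

[BL] K. Bohlen, J.-M. Lescure, *A geometric approach to K-homology for Lie manifolds*, Ann. Sci. Éc. Norm. Supér. 56 (2023); arXiv:1904.04069.

[CK] P. Carrillo Rouse, Q. Karegar Baneh Kohal, *Gysin maps and wrong way functoriality via geometric deformation groupoids*, arXiv:2605.03584.

[CL] P. Carrillo Rouse, J.-M. Lescure, *Geometric obstructions for Fredholm boundary conditions for manifolds with corners*, Ann. K-Theory 3 (2018), 523–563.

[Co] A. Connes, *Noncommutative Geometry*, Academic Press, 1994.

[DL] C. Debord, J.-M. Lescure, *K-duality for stratified pseudomanifolds*, Geom. Topol. 13 (2009).

[DLR] C. Debord, J.-M. Lescure, F. Rochon, *Pseudodifferential operators on manifolds with fibred corners*, Ann. Inst. Fourier 65 (2015); arXiv:1112.4575.

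[DS] C. Debord, G. Skandalis, *Blowup constructions for Lie groupoids and a Boutet de Monvel type calculus*, arXiv:1705.09588.

[EM] H. Emerson, R. Meyer, *Dualities in equivariant Kasparov theory*, New York J. Math. 16 (2010); arXiv:0711.0025.

[ER] J. Ebert, O. Randal-Williams, *Semisimplicial spaces*, Algebr. Geom. Topol. 19 (2019).

[Gr] B. Gray, *Spaces of the same n-type, for all n*, Topology 5 (1966).

[Ha] A. Haefliger, *Groupoïdes d'holonomie et classifiants*, Astérisque 116 (1984).

[HR] N. Higson, J. Roe, *Analytic K-Homology*, Oxford University Press, 2000.

[Kar] H. Karcher, *Riemannian center of mass and mollifier smoothing*, Comm. Pure Appl. Math. 30 (1977).

[Kas] G. Kasparov, *Equivariant KK-theory and the Novikov conjecture*, Invent. Math. 91 (1988), 147–201.

[LG] P.-Y. Le Gall, *Théorie de Kasparov équivariante et groupoïdes I*, K-Theory 16 (1999).

[LMN] R. Lauter, B. Monthubert, V. Nistor, *Pseudodifferential analysis on continuous family groupoids*, Doc. Math. 5 (2000).

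[Me] G. Meigniez, *Submersions, fibrations and bundles*, Trans. Amer. Math. Soc. 354 (2002).

[MR] R. Melrose, F. Rochon, *Index in K-theory for families of fibred cusp operators*, K-Theory 37 (2006).

[NSS1] V. Nazaikinskii, A. Savin, B. Sternin, *On the homotopy classification of elliptic operators on stratified manifolds*, Izv. Math. 71 (2007); arXiv:math/0608332.

[NSS2] V. Nazaikinskii, A. Savin, B. Sternin, *Elliptic theory on manifolds with corners II: Homotopy classification and K-homology*, arXiv:math/0608354.

[NSS3] V. Nazaikinskii, A. Savin, B. Sternin, *Noncommutative geometry and classification of elliptic operators*, Contemp. Math. Fundam. Directions 29 (2008), 131–164.

[Re] J. Renault, *Topological amenability is a Borel property*, Math. Scand. 117 (2015).

[Sa] A. Savin, *Elliptic operators on manifolds with singularities and K-homology*, K-Theory 34 (2005); arXiv:math/0403335.

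[Se] G. Segal, *Classifying spaces and spectral sequences*, Publ. Math. IHÉS 34 (1968).

[SV] T. Schick, M. Velásquez, *Conormal homology of manifolds with corners*, J. Noncommut. Geom. 17 (2023), 1425–1436.

[tD] T. tom Dieck, *On the homotopy type of classifying spaces*, Manuscripta Math. 11 (1974).

[Tu] J.-L. Tu, *La conjecture de Baum–Connes pour les feuilletages moyennables*, K-Theory 17 (1999).
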